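# Kapitza-Dirac blockade at nearly optimal cost: Deterministic preparation of every state below the blockade

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bichromatic light field can stop the excitation of a harmonic oscillator at a chosen level $N$. We prove that the same field, modulated in amplitude and phase, prepares every state below this blockade without using internal states. In a $d$-dimensional trap ($d=1,2,3$), error $\varepsilon$ is reached with pulse area $O(N^{d+1}\ln^4N\,\ln\varepsilon^{-1})$. Conversely, almost every target requires area $N^{d+1}$ up to logarithms, for any combination of lattices of the same or longer wavelength that keeps the excitation of order $N$. Both statements hold without the rotating-wave approximation.

---

Non-Gaussian motion of electrons, molecules and nanoparticles is a resource for interferometry and for tests of quantum mechanics. The standard recipes for arbitrary oscillator states rely on an auxiliary qubit [1,2], which these particles often lack. Huang, Batelaan and Arndt proposed an alternative, the Kapitza-Dirac (KD) blockade [3]. They tune a moving optical lattice so that one sideband amplitude vanishes. Their simulations produce the eigenstate $|2\rangle$ and amplitude-squeezed cat states, and they outline entangling schemes for 2D and 3D traps.

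Several approaches to general control without a qubit are known. Abstract controllability holds for suitable potentials [4]. Yuan *et al.* proved universality in the blockaded subspace of a Kerr resonator and found pulses numerically [5]. Numerical optimal control has also been applied to anharmonic traps [6]. Phase-space Fourier synthesis gives analytic pulses for arbitrary targets [7], but it superposes many lattices, with Lamb-Dicke parameters up to order $\sqrt N$ for an $N$-level target. The blockade instead operates at Lamb-Dicke parameters of order $1/\sqrt N$. To our knowledge, the cost of preparing a general state in this regime has not been determined.

Here we determine it up to logarithmic factors, by a constructive protocol and a matching lower bound.

Consider first one axis, with trap frequency $\Omega$, ground-state width $x_0$ and $\hbar=1$. Two counter-propagating beams give [3]

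$$H(t)=\Omega\,a^\dagger a+V(t)\cos[kx-\phi(t)],\qquad kx=\eta(a+a^\dagger),\tag{1}$$

where $\eta=kx_0$ is fixed. Our cost is the pulse area $A=\int|V|\,dt$. For beams of equal intensity, it is proportional to the number of Rayleigh-scattered KD photons.

We use a static lattice of depth $u$ and a running lattice $2|\lambda|\sin(kx-\Omega t+\arg\lambda)$. Their sum has the form (1), with $|V|\le|u|+2|\lambda|$. Averaged over a trap period in the interaction picture, they give

$$\bar H=uS+\lambda G+\lambda^*G^\dagger,\qquad S=\sum_n\ell_n|n\rangle\langle n|,\qquad G=\sum_n g_n|n+1\rangle\langle n|.\tag{2}$$

With $y=\eta^2$, the matrix elements are [8]

$$\ell_n=e^{-y/2}L_n(y),\qquad g_n=\eta e^{-y/2}\sqrt{n+1}\,w_n,\qquad w_n=\frac{L_n^{(1)}(y)}{n+1}.\tag{3}$$

We take $y$ to be the smallest zero of $L_N^{(1)}$. Then $y=\Theta(1/N)$ and $g_N=0$, so the first sideband is blocked at level $N$.

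For $d>1$ we assume rationally independent trap frequencies. We use a wavevector $\mathbf k_i$ along each axis, all with the same $\eta$, and static lattices with wavevectors $\mathbf k_i+\mathbf k_j$. The latter average to $S_iS_j$. Let $\mathcal E$ be the span of the number states with all $n_i\le N$. Below, $c$ and $C$ denote positive constants independent of $N$, $\varepsilon$ and the target.

**Theorem 1.** *Let $N\ge2$ and $0<\varepsilon\le1/2$. For every unit vector $\psi\in\mathcal E$ there is a pulse of area*

$$A\le C\,N^{d+1}\ln^4N\,\ln(1/\varepsilon)\tag{4}$$

*whose exact interaction-picture evolution takes the ground state to within $\varepsilon$ of $\psi$ in norm, up to a global phase. The amplitude outside $\mathcal E$ can be kept arbitrarily small at all times without increasing $A$.*

The targets include all number states up to $N$, cat and grid states truncated at $N$, and arbitrary entangled states of the axes.

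Four operations make this possible.

1. The static lattice gives every transition its own frequency. All transitions away from the ends of the ladder can then be rotated in parallel, by independent angles.
2. The lattice shift of a transition is exactly proportional to its factor $w_n$. A simple filter therefore cancels $w_n$ and produces a large displacement.
3. Random signs followed by a displacement spread any mid-ladder state evenly. Amplitude amplification then prepares it in a number of rounds independent of $N$.
4. Sideband pulses with random phases move half of any state to the middle of the ladder. This allows the remaining error to be reduced geometrically.

The third step adapts Grover's state synthesis [9] and the random-sign flattening used for qubit circuits [10], where residual errors are also corrected iteratively. The task here is to realize these ideas with one bounded, long-wavelength potential at the cost (4).

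For the converse, allow any sum of lattices with arbitrary time dependence, each with Lamb-Dicke parameters at most $\eta$ along every axis. Let $A$ be the sum of their areas. For $R\ge1$, call a pulse *$R$-confined* if, starting from the ground state, the component with some $n_i>R^2N$ has norm at most $N^{-4}$ at all times.

**Theorem 2.** *For large $N$, suppose that*

$$(1+A/N)\,R^{2d}\le c\,N^d/\ln^{2d+2}N.\tag{5}$$

*Then the states reachable with fidelity at least $1/2$ by $R$-confined pulses of area at most $A$ form a fraction at most $e^{-N^d/5}$ of the unit sphere of $\mathcal E$.*

The pulses of Theorem 1 can be made 1-confined. At fixed $R$ and $\varepsilon$, the least area for a typical target thus lies between $cN^{d+1}/\ln^{2d+2}N$ and $CN^{d+1}\ln^4N$. Up to logarithms, each complex amplitude of the target costs area $1/\eta^2$. Adding lattices of longer wavelength cannot improve this scaling.

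Confinement is a natural condition. The anharmonicity limit derived in [3] is of order $1/\eta^2$ when the trapping and KD wavelengths are comparable. Without confinement we obtain the weaker bound $A\ge cN^{(3d+1)/(2d+1)}/\ln^2N$. This still exceeds the area of order $N$ needed merely to supply the energy.

Theorem 2 is a counting argument in the tradition of [11]. Its specific ingredient is that a pulse of area $1/\eta^2$, however rapidly modulated, is described by only polylogarithmically many parameters at fixed $R$.

In conclusion, the KD blockade gives access to the whole blockaded state space at nearly the least possible pulse area. These are scaling results for an ideal trap without decoherence, and the constants in our construction are far too large for direct laboratory use. We have not optimized the duration, which in 1D is of order $N^3/\varepsilon$ trap periods up to logarithms. Special targets can be cheaper than typical ones, and the optimum without confinement remains open.

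---

# Supplementary Material

Sections I–III prove Theorem 1, and Section IV proves Theorem 2. We write $D(\beta)=\exp(\beta a^\dagger-\beta^*a)$ and $\hat n=a^\dagger a$.

## I. The effective Hamiltonian and its couplings

### (a) Removing the rotating-wave approximation

For bounded Hermitian $H(t)$,

$$\Big\|\mathcal Te^{-i\int H}-e^{-i\int H}\Big\|\le\frac12\iint_{s<t}\|[H(s),H(t)]\|\,ds\,dt.\tag{S1}$$

This is a known estimate [12]. To see it, put $X(t)=\int_0^tH$. The unitary $e^{-iX(t)}$ is generated by $\int_0^1e^{-izX}He^{izX}dz$, which differs from $H$ by at most $\frac12\|[X,H]\|$.

In the interaction picture, $e^{ikx}$ becomes $D(i\eta e^{i\Omega t})$, and

$$[D(\beta),D(\beta')]=2i\sin(\operatorname{Im}\beta\beta'^*)\,D(\beta+\beta').\tag{S2}$$

Hence $\|[H(s),H(t)]\|\le2\eta^2|V(s)V(t)|$. All pulses below have piecewise constant $u$ and $\lambda$. Stretch each piece over a whole number of trap periods at fixed area, so that no period carries more than area $a_0$. By (S1), the exact and averaged propagators differ in norm by at most

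$$\eta^2a_0A/2.\tag{S3}$$

Taking $a_0\sim\varepsilon/(\eta^2A)$ gives the duration quoted in the main text.

For an oblique static lattice of area $A'$, split the segment into $r$ equal parts. On each part, the propagator equals its first-order Dyson expansion up to $O(A'^2/r^2)$. As the duration grows, the time average of the potential converges strongly to $S_iS_j$, because the trap spectrum is nondegenerate. Let first the duration and then $r$ tend to infinity. This gives convergence on the finite-dimensional invariant space $\mathcal E$, uniformly along the pulse.

It therefore suffices to prove Theorem 1 for the averaged Hamiltonians on $\mathcal E$. In that model every pulse has an exact inverse of the same area, obtained by reversing its order and signs.

### (b) Couplings at the first zero

We have $w_N=1-Ny/2+N(N-1)y^2/12-\cdots$ as a polynomial in $y$. Its zeros $y_j$ are positive, with $\sum y_j^{-1}=N/2$ and $\sum y_j^{-2}=N(N+2)/12$. The smallest therefore satisfies

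$$2/N\le y\le6/(N+2).$$

By interlacing, $w_n>0$ for $n<N$. The Laguerre recurrences and $L_n^{(2)}=\sum_{m\le n}L_m^{(1)}$ [13] give

$$\ell_n-\ell_{n+1}=ye^{-y/2}w_n,\qquad w_n-w_{n+1}=\frac y2\,\frac{\sum_{m\le n}(m+1)w_m}{\sum_{m\le n}(m+1)}.\tag{S4}$$

Thus $w_n$ decreases from $w_0=1$, and $w_m\ge1-ym/2\ge1/2$ for $m\le N/6$. These terms alone show that the weighted mean in (S4) is at least $1/72$. For $0\le n<N$ we obtain

$$\frac1{72N}\le w_n-w_{n+1}\le\frac3N,\qquad w_n\ge\frac{N-n}{72N}.\tag{S5}$$

The numbers $\ell_n$ and $g_n$ are matrix elements of $\cos kx$ and $\sin kx$, so their moduli are at most 1. With $g_{-1}=0$, Eqs. (3) and (S5) give, for $0\le n\le N$,

$$g_n^2\ge c\,(n+1)(N-n)^2/N^3,\qquad|g_n^2-g_{n-1}^2|\le C/N.\tag{S6}$$

Define $\Gamma_1=-S_1/(ye^{-y/2})$, and $\Gamma_i=\Gamma_1S_i$ for $i>1$. Applying any $\Gamma_i$ for unit time costs area $O(N)$. Call $(\mathbf n,\mathbf n+\mathbf e_1)$ with $n_1<N$ a *bond*. By (S4), conjugation with $e^{i\mathbf j\cdot\boldsymbol\Gamma}$ multiplies $|\mathbf n+\mathbf e_1\rangle\langle\mathbf n|$ by $e^{i\mathbf j\cdot\boldsymbol\omega(\mathbf n)}$, where

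$$\boldsymbol\omega(\mathbf n)=w_{n_1}(1,\ell_{n_2},\dots,\ell_{n_d}).\tag{S7}$$

### (c) Controllability at fixed N

The vectors (S7) are distinct and have positive first component. A generic real combination of the $\Gamma_i$ therefore gives all bonds different nonzero squared frequencies. Repeated double commutators with it isolate both quadratures of each bond, by Vandermonde inversion. The same holds along the other axes.

The bonds form a connected grid, so they generate $\mathfrak{su}(\mathcal E)$, as in the standard argument [14]. By the Chow–Rashevskii theorem [15] and compactness, every element of $SU(\mathcal E)$ is reached exactly with an area bounded in terms of $N$. This settles any finite range of $N$. From now on $N$ is large.

## II. Elementary operations

Throughout Sections II and III, $\delta>0$ denotes a fixed tolerance. Constants may depend on it, and only finitely many values are used. A pulse is called *affordable* if its area is $O(N^{d+1}\ln^4N)$. We fix the level ranges and reference level

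$$\mathcal B=[N/12,\,11N/12],\qquad\mathcal I=[N/20,\,19N/20],\qquad n_*=\lfloor0.35N\rfloor.$$

On $\mathcal I$ we have $g_n\ge c$ and $w_n\ge c$.

### (a) Parallel rotations

**Lemma 1.** *Let $B=\sum_{\mathbf n}\theta_{\mathbf n}|\mathbf n+\mathbf e_1\rangle\langle\mathbf n|+\mathrm{h.c.}$ involve only bonds inside $\mathcal I^d$, with $|\theta_{\mathbf n}|\le\theta\le\pi$. An affordable pulse implements $e^{-iB}$ on $\mathcal E$ with operator-norm error at most $\delta\theta$.*

*Proof.* By (S4) and (S5), the frequency vector of a bond in $\mathcal I^d$ differs from that of every other bond by at least $c_1/N$ in some coordinate. All coordinate differences are at most $2<\pi$. Put

$$F(\boldsymbol\omega)=\prod_{i=1}^d\left[\frac{\sin(K\omega_i/2)}{K\sin(\omega_i/2)}\right]^{2L}.$$

Choose integers $K=O(N)$ and $L=O(\ln N)$ such that $F\le N^{-5}$ whenever some coordinate is at least $c_1/(2N)$ from zero modulo $2\pi$. For an integer $r$ to be chosen, define the trigonometric polynomial

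$$p(\boldsymbol\omega)=\sum_{\mathbf n}\frac{\theta_{\mathbf n}}{r\,g_{n_1}}F(\boldsymbol\omega-\boldsymbol\omega(\mathbf n))=\sum_{\mathbf j}\lambda_{\mathbf j}e^{i\mathbf j\cdot\boldsymbol\omega}.$$

The indices $\mathbf j$ fill a cube of side $M=2KL+1$. At any point, at most one kernel exceeds $N^{-5}$. Hence $\kappa:=2\sup|p|\le C\theta/r$.

Apply the pulses $e^{-iH_{\mathbf j}}$, where

$$H_{\mathbf j}=e^{i\mathbf j\cdot\boldsymbol\Gamma}(\lambda_{\mathbf j}G_1+\mathrm{h.c.})e^{-i\mathbf j\cdot\boldsymbol\Gamma},$$

in increasing order of $\nu=\sum_iM^{i-1}j_i$. Adjacent static pulses merge, so the total area is $O(NM^d)$.

Evaluating $p$ at the bond frequencies, at shifted frequencies, and using Parseval's identity gives, respectively,

$$\Big\|\sum H_{\mathbf j}-\frac Br\Big\|\le\frac{C\theta}{rN^2},\qquad\sup_{\xi\in\mathbb R}\Big\|\sum H_{\mathbf j}e^{i\nu\xi}\Big\|\le\kappa,\qquad\sum\|H_{\mathbf j}\|^2\le\kappa^2.\tag{S8}$$

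The second bound uses the linearity of $\nu$ in $\mathbf j$. By the third, replacing every $e^{-iH_{\mathbf j}}$ by $1-iH_{\mathbf j}$ changes the product by at most $\frac12\kappa^2e^{\kappa^2/2}$.

We handle the time ordering by the logarithmic bound for triangular truncation [16]. Fourier expansion of the indicator of $\{1,\dots,M^d\}$ modulo $2M^d+1$ gives

$$\mathbf 1[\nu>\nu']=\sum_q\mu_qe^{i\xi_q(\nu-\nu')},\qquad\Lambda:=\sum_q|\mu_q|=O(\ln N),$$

since $|\mu_q|\le1/(2|q|)$ for $0<|q|\le M^d$. Insert this between consecutive factors in the order-$m$ term of $\prod(1-iH_{\mathbf j})$. The sums then factorize, and (S8) bounds that term by $\Lambda^{m-1}\kappa^m$.

For $\Lambda\kappa\le1/2$, the sequence therefore equals $e^{-iB/r}$ up to $O(\Lambda\theta^2/r^2+\theta/(rN^2))$. Repeat it $r=O(\Lambda/\delta)$ times. The error is at most $\delta\theta$ and the area is $O(N^{d+1}\ln^{d+1}N)$. ∎

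A *layer* is a unitary that acts by arbitrary $U(2)$ blocks on disjoint bonds in $\mathcal I^d$, by arbitrary phases on the other levels of $\mathcal I^d$, and trivially elsewhere. Every layer is affordable with error $\delta$, for the following reason.

Disjoint $SU(2)$ blocks need three applications of Lemma 1, by Euler angles. A diagonal unitary remains. On each line along axis 1, multiply it by a common phase of angle $O(1/N)$ so that its determinant on that line is 1. It then factorizes into diagonal $SU(2)$ blocks on the even bonds and on the odd bonds. The case $d=1$ also provides layers acting on any single axis.

### (b) Displaced number states

**Lemma 2.** *Let $\alpha>0$, $cN\le\alpha^2\le N$, $n\le N$ and $\sqrt n-\alpha\ge c\sqrt N$. Put*

$$v_m=\langle m|D(\alpha)|n\rangle,\qquad z_m=\frac{m-n-\alpha^2}{2\alpha\sqrt n}.$$

*As $N\to\infty$, the distribution of $z_m$ with weights $v_m^2$ tends weakly to the arcsine law on $[-1,1]$, uniformly in $n$ and $\alpha$. For each fixed $\zeta\in(0,1)$,*

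$$c_\zeta/N\le v_m^2+v_{m+1}^2\le C_\zeta/N\qquad\text{whenever }|z_m|\le1-\zeta.\tag{S9}$$

*Proof.* The variable $z_m$ is distributed as $[\hat n-n+\alpha(a+a^\dagger)]/(2\alpha\sqrt n)$ in the state $|n\rangle$. Its $q$-th moment is $2^{-q}\binom q{q/2}+O(1/N)$ for even $q$ and $O(1/N)$ for odd $q$. The limits are the arcsine moments, which determine that law.

The vector $v$ is real and is an eigenvector of $(a^\dagger-\alpha)(a-\alpha)$ with eigenvalue $n$. Thus

$$v_{m-1}+\sqrt{1+1/m}\;v_{m+1}=2\gamma_mv_m,\qquad\gamma_m=\frac{m+\alpha^2-n}{2\alpha\sqrt m}.$$

In the stated range, $m=\Theta(N)$ and $\gamma_m-\gamma_{m-1}=O(1/N)$. Also $1-\gamma_m^2=(n/m)(1-z_m^2)$ is bounded away from zero. Hence

$$Q_m=v_m^2+v_{m+1}^2-2\gamma_mv_mv_{m+1}$$

is comparable to $v_m^2+v_{m+1}^2$.

This quadratic form is conserved by $v_{m-1}+v_{m+1}=2\gamma v_m$ with constant $\gamma$. Therefore $Q_m=(1+O(1/N))Q_{m-1}$, and all $\Theta(N)$ values in the range are comparable. Their sum is $\Theta(1)$ by the arcsine law, which proves (S9). ∎

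We use two displacements:

- $\alpha_1=\sqrt{0.15N}$, applied to $\chi=|n_*\rangle$;
- $\alpha_2=\sqrt N/100$, applied to any unit vector $\chi$ supported in $\mathcal B$.

In both cases, for $0\le\alpha\le\alpha_i$,

$$\big\|(\hat n+1)^{1/2}\,\mathbf 1[\hat n>0.99N]\,D(\alpha)\chi\big\|\le e^{-cN}.\tag{S10}$$

Indeed, suppose $\chi$ is supported on $|n-n_0|\le\Delta$. Conjugating by $D(\alpha)$ and applying the factors one at a time gives

$$\|(\hat n-n_0-\alpha^2)^qD(\alpha)\chi\|\le\big(\Delta+q+2\alpha\sqrt{n_0+\Delta+q}\big)^q.$$

Take $q=\lfloor N/100\rfloor$, and $(n_0,\Delta)=(n_*,0)$ or $(N/2,5N/12)$. The bracket is below $0.48N$, whereas $n-n_0-\alpha^2>0.489N$ for $n>0.99N$. This proves (S10).

### (c) Displacement by the lattice

**Lemma 3.** *In each of these two cases, a pulse of area $O(N^2\ln^4N)$, independent of $\chi$, reproduces $D(\alpha_i)\chi$ with error at most $\delta$.*

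*Proof.* Work on one axis and write $\Gamma=\Gamma_1$. Let $X$ be binomial with $L$ trials and probability $1/2$. Its characteristic function is $\Phi(w)=[(1+e^{iw})/2]^L$.

Apply $\Gamma+\lambda\Pr(X>t)(G+G^\dagger)$ for $0\le t\le L$, with real $\lambda$, and then apply $e^{iL\Gamma}$. The result is the time-ordered exponential of

$$H(t)=\lambda\Pr(X>t)\,[G(t)+G(t)^\dagger],\qquad G(t)=\sum_ng_ne^{itw_n}|n+1\rangle\langle n|.$$

We have $\int_0^L\Pr(X>t)e^{itw}dt=(\Phi(w)-1)/(iw)$. The denominator cancels the factor $w_n$ in (3), so

$$-i\int_0^LH\,dt=\lambda\eta e^{-y/2}\,Y,\qquad Y=\sum_{n<N}\sqrt{n+1}\,[1-\Phi(w_n)]\,|n+1\rangle\langle n|-\mathrm{h.c.}$$

The entries of $[G(t),G(t')]$ are bounded by $L|w_n-w_{n+1}|$. Those of $[G(t),G(t')^\dagger]$ are bounded by $|g_n^2-g_{n-1}^2|+3L/N$. Each commutator has only one nonzero diagonal, so (S5) and (S6) give $\|[H(t),H(t')]\|\le C\lambda^2L/N$.

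Set $\lambda=\alpha_ie^{y/2}/(\eta r)=O(N/r)$ and repeat the pulse $r$ times. By (S1), the result is $e^{\alpha_iY}$ up to $O(NL^3/r)$. We choose $r=O(NL^3/\delta)$, and the area is $O(N^2L^4)$.

Finally, $w_n\ge1/7200$ for $n\le0.99N$. A choice $L=O(\ln N)$ thus makes $|\Phi(w_n)|\le N^{-2}$ there. Duhamel's formula and (S10) give

$$\|(e^{\alpha_iY}-D(\alpha_i))\chi\|\le\alpha_i\sup_{0\le\alpha\le\alpha_i}\|(Y-a^\dagger+a)D(\alpha)\chi\|=O(1/N).\qquad∎$$

These are operator-norm bounds on the input subspaces. They remain valid when the axis is entangled with other axes.

## III. Preparation of an arbitrary state

Let $P$ project onto the levels in $\mathcal B^d$, and put $|*\rangle=|n_*,\dots,n_*\rangle$.

### (a) States in the middle of the ladder

**Lemma 4.** *For each unit vector $\psi$ in the range of $P$, an affordable pulse takes $|*\rangle$ to within $\delta$ of $\psi$, up to a phase. The reflection $1-2|\psi\rangle\langle\psi|$ is also affordable with error $\delta$.*

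*Proof.* Let $\mathcal J\subset\mathcal I$ be the smallest union of pairs $\{2j,2j+1\}$ covering the levels in $[0.06N,0.94N]$. Write $\mathbf D=D(\alpha_2)^{\otimes d}$, and fix a small $\delta_1>0$.

*Flattening.* For $\mathbf n\in\mathcal B^d$, truncate each factor of $\mathbf D|\mathbf n\rangle$ to $|z_m|\le1-\zeta$. By Lemma 2, a small fixed $\zeta$ changes this vector by at most $\delta_1$. The truncated vector $\tilde v^{\mathbf n}$ is supported in $\mathcal J^d$, and its squared entries are at most $C_1N^{-d}$.

Let $Z$ be a layer of independent random signs $\epsilon_{\mathbf n}$, and put $\tilde\xi=\sum\epsilon_{\mathbf n}\psi_{\mathbf n}\tilde v^{\mathbf n}$. Then

$$\mathbb E\|\mathbf DZ\psi-\tilde\xi\|^2\le\delta_1^2,\qquad\mathbb E|\tilde\xi_{\mathbf m}|^4\le3C_1^2N^{-2d}.$$

Deleting the entries with $|\tilde\xi_{\mathbf m}|^2>C_2N^{-d}$ removes expected weight at most $3C_1^2/C_2$. This is below $\delta_1^2$ for a large constant $C_2$. For some choice of signs, normalization thus gives a unit vector $\xi$ supported in $\mathcal J^d$ with

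$$\|\mathbf DZ\psi-\xi\|\le6\delta_1,\qquad|\xi_{\mathbf m}|\le CN^{-d/2}.$$

*Reference state.* For $D(\alpha_1)|n_*\rangle$, all $m\in\mathcal J$ have $|z_m|<0.97$. By (S9), every pair in $\mathcal J$ carries weight at least $c/N$. A single-axis layer equalizes the two moduli in each pair. Doing this on every axis turns $|*\rangle$ into a state $\sigma$ with $|\sigma_{\mathbf m}|\ge cN^{-d/2}$ throughout $\mathcal J^d$.

*Amplification.* Pair the levels of $\mathcal J^d$ along axis 1. Let $\Pi$ project onto the odd member of each pair. Let $\bar\xi$ have, on that member, the norm of $\xi$ on the pair, and vanish elsewhere.

Choose an integer $r=O(1)$ so large that $\vartheta=\pi/(4r+2)$ satisfies $\sin\vartheta\,|\xi_{\mathbf m}|\le|\sigma_{\mathbf m}|$ on $\mathcal J^d$. A layer then maps $\sigma$ to a state $\sigma'$ with $\Pi\sigma'=\sin\vartheta\,\bar\xi$.

The operator $-(1-2|\sigma'\rangle\langle\sigma'|)(1-2\Pi)$ rotates the plane of $\sigma'$ and $\bar\xi$ by $2\vartheta$ [9]. After $r$ applications, $\sigma'$ becomes $\bar\xi$. Another layer maps $\bar\xi$ to $\xi$, and $Z\mathbf D^{-1}$ maps $\xi$ to within $6\delta_1$ of $\psi$.

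*Implementation.* Both $1-2\Pi$ and $1-2|*\rangle\langle*|$ are layers. For the reflection about $\sigma'$, conjugate the latter by the pulse that approximately prepares $\sigma'$. Since inverses are exact, that pulse needs to be accurate only on $|*\rangle$.

For $\mathbf D^{-1}$, use the exact inverse of the pulse of Lemma 3, which is accurate on $Z\psi$. There are $O(r)$ operations in all. Taking their tolerances much smaller than $\delta/r$, and $\delta_1$ much smaller than $\delta$, proves the first claim. Conjugating $1-2|*\rangle\langle*|$ by the resulting pulse proves the second. ∎

### (b) Moving population away from the ends

**Lemma 5.** *For each unit vector $e\in\mathcal E$ there is a pulse $U$ of area $O(N^2\ln^2N)$ with $\|PUe\|^2\ge1/2$.*

*Proof.* On one axis, apply $\exp[-\frac i4(e^{i\phi}G+\mathrm{h.c.})]$ repeatedly, with independent uniform phases $\phi$. Averaging over $\phi$ removes the contribution of coherences to the populations. The mean populations therefore follow the symmetric Markov chain

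$$T_{mn}=|\langle m|e^{-i(G+G^\dagger)/4}|n\rangle|^2.$$

Since $\|G+G^\dagger\|\le2$, we have $T_{nn}\ge\cos^2(1/2)>1/2$. The eigenvalues of $T$ are thus nonnegative.

Every path from $n$ to $n+1$ crosses the bond $g_n$, and there are at most $2^q$ paths of length $q$. Hence

$$\sqrt{T_{n+1,n}}\ge g_n\Big(\frac14-\sum_{q\ge3}\frac{2^{-q}}{q!}\Big)\ge\frac{g_n}5.$$

We bound the spectral gap by the path method [17]. Exactly $h_n=(n+1)(N-n)$ pairs of levels straddle bond $n$. For real $f$ with zero mean, the Cauchy–Schwarz inequality gives

$$(N+1)\sum_mf_m^2=\sum_{m<m'}(f_m-f_{m'})^2\le\Big(\sum_{n<N}\frac{h_n}{g_n^2}\Big)\sum_{n<N}g_n^2(f_{n+1}-f_n)^2.$$

By (S6), the first factor on the right is $O(N^3\ln N)$. The second is at most $25\langle f,(1-T)f\rangle$. The gap is therefore at least $c/(N^2\ln N)$.

After $O(N^2\ln^2N)$ steps, each of area $1/2$, the populations are uniform up to $o(1)$ in total variation. Doing this independently on every axis gives $\mathbb E\|PUe\|^2=(5/6)^d-o(1)>1/2$. Some choice of phases attains this value. ∎

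### (c) Geometric reduction of the error

Write an arbitrary unit vector of $\mathcal E$ as $c_0|*\rangle+\chi$, with $0\ne\chi\perp|*\rangle$. We construct an affordable pulse that reduces $\|\chi\|$ by a factor $3/4$.

Put $e=\chi/\|\chi\|$ and take $U$ from Lemma 5. The rank of $P$ exceeds $0.57\dim\mathcal E$. By dimension counting, there is a unit vector $h$, orthogonal to $|*\rangle$ and $e$, such that both $h$ and $Uh$ lie in the range of $P$.

The reflection $\mathcal R_1$ about $(|*\rangle-h)/\sqrt2$ exchanges $|*\rangle$ and $h$, and fixes $e$. The vectors $Uh$ and $PUe$ are orthogonal and lie in the range of $P$. Let $|*'\rangle$ be $|*\rangle$ with $n_1$ raised by one. A product $\mathcal R_2$ of at most two reflections about vectors in the range of $P$ maps $Uh$ and $PUe$ to multiples of $|*\rangle$ and $|*'\rangle$.

Consequently $W_0=\mathcal R_2U\mathcal R_1$ fixes $|*\rangle$ up to a phase, and

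$$b:=|\langle*'|W_0|\chi\rangle|\ge\|\chi\|/\sqrt2.$$

By Lemma 4, there is an affordable $W$ with $\|W-W_0\|\le\delta$.

A rotation $\rho_0$ on the bond between $|*\rangle$ and $|*'\rangle$ transfers this amplitude completely to $|*\rangle$. Its angle satisfies $\sin\vartheta=b/\sqrt{b^2+|c_0|^2}\le\|\chi\|$, so $\vartheta\le\frac\pi2\|\chi\|$. Under $W_0^{-1}\rho_0W_0$, the residual norm falls to at most $\|\chi\|/\sqrt2$.

Lemma 1 gives an affordable $\rho$ with $\|\rho-\rho_0\|\le\delta\vartheta$. Since $W^{-1}$ is exact,

$$\|W^{-1}\rho W-W_0^{-1}\rho_0W_0\|=\|W^{-1}(\rho-1)W-W_0^{-1}(\rho_0-1)W_0\|\le3\delta\vartheta\le5\delta\|\chi\|.$$

With $\delta=1/200$, the new residual is at most $\frac34\|\chi\|$.

Thus $O(\ln\varepsilon^{-1})$ affordable pulses bring any state within $\varepsilon/4$ of $|*\rangle$, up to a phase. Apply the sequence for the ground state, followed by the inverse of the sequence for the target. By Section I(a), the averaging error and the leakage can be made arbitrarily small at the same area. This proves Theorem 1. ∎

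## IV. Lower bound on the pulse area

### (a) An exact generator for each window

In the interaction picture, every allowed drive has the form $H(t)=\int D(\boldsymbol\beta)\,\nu_t(d\boldsymbol\beta)$, where $D$ is now the $d$-mode displacement. The measure $\nu_t$ is supported on $|\beta_i|\le\eta$, so $|\boldsymbol\beta|\le b_0:=\sqrt d\,\eta$.

Use area as the time variable, so that $\nu_t$ has total variation at most 1. Divide the pulse into $O(1+A/N)$ windows of length $\tau=1/(4b_0^2)=\Theta(N)$, padding with zero if necessary.

In one window, let $U_s(t,t')$ be the propagator of $sH$, with $0\le s\le1$, and put $U_s=U_s(\tau,0)$. Then

$$\partial_sU_s=-i\mathcal K(s)U_s,\qquad\mathcal K(s)=\int_0^\tau U_s(\tau,t)H(t)U_s(\tau,t)^\dagger dt.$$

In particular, $\|\mathcal K(s)\|\le\tau$. Expand $\mathcal K(s)=\sum_qs^q\mathcal K_q$ in nested commutators. By (S2), a $q$-fold commutator is a single displacement of size at most $(q+1)b_0$, with coefficient at most $q!\,(2b_0^2)^q$. The ordered time integrals contribute $\tau^{q+1}/(q+1)!$.

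Thus $\mathcal K_q$ is a superposition of such displacements with total weight at most $\tau2^{-q}$. Keeping $q=O(\ln N)$ terms leaves an error below $N^{-5}$.

### (b) Number of effective parameters

Let $f=\min(\sqrt{\hat n_i},f_0)$, with any cutoff $f_0$. Conjugation by $e^f$ changes $\beta a_i^\dagger-\beta^*a_i$ by an operator of norm at most $4|\beta|$. This follows from $\sqrt{n+1}-\sqrt n\le1/\sqrt{n+1}$. For large $N$ we get

$$\|e^fD(\boldsymbol\beta)e^{-f}-D(\boldsymbol\beta)\|\le e^{4\eta}-1\le8\eta.$$

By Grönwall's inequality, any propagator $U$ of area $A'$ satisfies

$$\|e^fUe^{-f}\|\le e^{8\eta A'}.\tag{S11}$$

Let $P_M$ project onto the box $n_i\le M$. If a unit vector $\chi$ has all $n_i\le R^2N$, then (S11) provides $M=O(R^2N)$ with

$$\|(1-P_M)U_s\chi\|\le d\,e^{-\sqrt N}\qquad(0\le s\le1).\tag{S12}$$

Expand $P_MD(\boldsymbol\beta)P_M$ in normal order. The terms of total degree $l$ have norm at most $(2d|\boldsymbol\beta|\sqrt M)^l/l!$. For the retained displacements, $|\boldsymbol\beta|\sqrt M=O(R\ln N)$. Truncation at degree $O(R\ln N)$ therefore has error below $N^{-6}$ and leaves $O((R\ln N)^{2d})$ monomials.

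Taking Hermitian parts, $P_M\mathcal K(s)P_M$ is uniformly within $N^{-4}$ of an element of a fixed real space of Hermitian polynomials in $s$. This space has dimension $O(R^{2d}\ln^{2d+1}N)$, and the element has supremum norm at most $\tau+1$. By the volume bound, that ball has an $N^{-4}$-net of size

$$\exp\!\big[O(R^{2d}\ln^{2d+2}N)\big].\tag{S13}$$

Each net element generates a unitary $\tilde U$ by evolution in $s$. Compare this evolution with the equation for $P_MU_s\chi$, and use (S12). For the nearest net element, $\|U_1\chi-\tilde U\chi\|=O(N^{-4})$.

### (c) Counting the reachable states

For an $R$-confined pulse, truncating the state to $n_i\le R^2N$ at the start of each window adds an error $O(N^{-4})$. Under (5) there are $O(N^3)$ windows, so the total error is $O(1/N)$. All reachable states therefore lie within $O(1/N)$ of a fixed set of

$$\exp\!\big[C(1+A/N)R^{2d}\ln^{2d+2}N\big]$$

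unit vectors. Allowing a final free rotation of the target multiplies this number only by a power of $N$.

A target reached with fidelity $1/2$ has squared overlap at least $1/4$ with one of these vectors. For a fixed vector, the fraction of such targets is at most $(3/4)^{\dim\mathcal E-1}\le e^{-N^d/4}$. For small enough $c$ in (5), the union bound gives $e^{-N^d/5}$. This proves Theorem 2. ∎

Finally, (S11) shows that every pulse is $R$-confined with $R=O(1+A/N)$. Substituting this in (5) gives the unconditional bound quoted in the main text.
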